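# Eliminating wild ramification in polynomial degree

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $K$ be complete for a discrete valuation $v$, with algebraically closed residue field $\kappa$ of characteristic $p>0$. Let $G\in K[x_1,\dots,x_n,y]$ be separable of degree $d$ in $y$ and of total degree at most $D\ge1$ in $x=(x_1,\dots,x_n)$, and put $F=K(x)[y]/(G)$. The extensions of the Gauss valuation to $F$ correspond to the components of the special fiber of the normalization of $\mathbb A^n_{\mathcal O_K}$ in $F$. Their ramification indices are the multiplicities of these components. Our aim is to write down an extension $L/K$ over which the multiplicities become $1$, and to bound its degree.

That such an $L$ exists is a theorem of Epp ([Epp73], [Kuh03], [Sta, Tag 09F9]). If a multiplicity $e$ is prime to $p$, Abhyankar's Lemma supplies a field of degree $e$. For multiplicities divisible by $p$, Epp's proof yields no comparable recipe.

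We show that a recipe exists in general. *Choose a general point $a\in\mathcal O_K^n$, adjoin the roots of $G(a,y)$, and then adjoin a $q$-th root of a uniformizer, where $q\ge 4d^5D$ is a power of $p$.* For a single component, one root of $G(a,y)$ is enough, and one can achieve
$$[L:K]\le 4d^7D.$$
This bound does not involve $n$, $p$, the field $K$, or the coefficients of $G$. Its linear dependence on $D$ is optimal.

**Previous work.** Epp's theorem is closely related to the stability theorem of Grauert and Remmert ([GR66], [Kuh10]) and to the Reduced Fiber Theorem ([BLR95]). Zhukov and Koroteev ([ZK00]) refined it and connected it with deeply ramified extensions. The principle that such extensions absorb ramification goes back to Tate ([Tat67], see also [CG96]). Our Proposition 2.3 is a quantitative instance of it.

The problem of actually finding $L$ arises in the computation of semistable models, and is discussed by Rüth ([Rüt14, Section 6.2.1]). Explicit constructions are known for $p$-cyclic covers of curves ([LM06], [AW12]). For plane quartics at $p=3$, Ossen finds a generator of the inseparable residue extension by solving two cubic equations ([Oss24, Section 4.6]). He also shows that splitting general fibers produces a field of semistable reduction, but points out that a given model may remain non-reduced over this field ([Oss24, Section 5.4]). We know of no earlier polynomial bound for general $G$.

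**Two distances.** Let $P$ and $\sigma P$ be Galois conjugate points in a general fiber. Ramification theory assigns them a distance $\iota(\sigma)$. The reduced model over the algebraic closure assigns them another distance $\eta(P,\sigma P)$, in the spirit of [CTT16] and [Tem17]. Both are written additively. Our central estimate says that $\iota\le 4d^2D\,\eta$ as soon as one general point is rational.

To prove it we use a function with a zero of high order on one sheet and few other zeros. This is the auxiliary function of Diophantine approximation. Truncated power series play a similar role for covers of degree $p$ in [Oss24, Chapter 3]. Adjoining a root of a uniformizer then decreases $\iota$ and leaves $\eta$ unchanged. Once $\iota$ is much smaller than $\eta$, interpolation shows that no multiplicity is left.

**Outline and results.** Chapter 1 introduces general points and the distance $\eta$. Chapter 2 contains the facts about local fields that we need. In Chapter 3 we compare the two distances and deduce the main result, Theorem 3.4.

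Chapter 4 translates this into the language of models. A projective model of degree $\delta$ and arbitrary dimension acquires a reduced special fiber over a field of degree at most $4\cdot3^\delta\delta^7$ (Corollary 4.1). On a curve of genus $g$, a component of multiplicity $e$ can be made reduced in degree polynomial in $e$ and $g$ (Corollary 4.2). Example 4.3 shows that degree $dD$ can be necessary. We do not determine the optimal power of $d$, and we do not bound the degree of the closed set that $a$ has to avoid.

## Notations and conventions

**Valuations.** We normalize $v(K^\times)=\mathbb Z$ and write $C$ for a completed algebraic closure of $K$. Finite extensions of $K$ are taken inside $C$. They are totally ramified. The Gauss valuation on $C(x)$, which sends a polynomial to the least valuation of its coefficients, is again denoted $v$.

**The cover.** For $K\subseteq L\subseteq C$ we put $F_L=L(x)[y]/(G)$. An *extension of the Gauss valuation to $F_L$* is an extension to one of the field factors of $F_L$, composed with the projection to that factor. We write $\Delta\in K[x]$ for the product of the leading coefficient and the discriminant of $G$. If $\Delta(a)\ne0$, a *point over $a$* is a pair $(a,b)$ with $G(a,b)=0$.

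## 1. Valuations, general points, and disks

In this chapter we attach a distance to any two points of a general fiber. We also recall what we need about analytic curves.

### 1.1 Extensions of the Gauss valuation

**Definition 1.1.** Let $w$ be an extension of the Gauss valuation to $F_C$. A finite extension $L/K$ *eliminates the ramification of $w$* if every finite value of $w$ on $F_L$ lies in $v(L^\times)$.

For $f\in F_C$ put $v_{\rm sp}(f)=\min_w w(f)$, the minimum being taken over all extensions $w$.

**Lemma 1.2.** *There is a $C(x)$-basis $s_1,\dots,s_d$ of $F_C$ with $v_{\rm sp}(\sum c_js_j)=\min_j v(c_j)$ for all $c_j\in C(x)$.*

*Proof.* By the stability theorem ([GR66], [Kuh10]), finite extensions of the valued field $C(x)$ have no defect. The value group is divisible, so the product of the residue fields of the $w$ has dimension $d$ over $\kappa(\bar x)$. Lift a basis of this product using the approximation theorem. ∎

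We fix such a basis. For each $w$ we also fix $e_w\in F_C$ with $w(e_w)=0$ and $w'(e_w)>0$ for all $w'\ne w$.

### 1.2 General points

A statement holds for *general* $a\in\mathcal O_C^m$ if it holds whenever the reduction $\bar a$ lies in some fixed non-empty Zariski open subset of $\kappa^m$. Let $\mathbb K\supseteq C$ be an algebraically closed valued field. We call $\alpha\in\mathcal O_{\mathbb K}^m$ *generic* if the reductions of its coordinates are algebraically independent over $\kappa$.

**Lemma 1.3.** *Consider a first-order formula in the language of valued fields with parameters in $C$. If it holds in $\mathbb K$ for one generic point, then it holds in $C$ for general points.*

*Proof.* Algebraically closed non-trivially valued fields admit quantifier elimination ([Rob56], [HHM08, Theorem 7.1]). The formula is therefore equivalent to a Boolean combination of conditions $v(f_1)\le v(f_2)$ on polynomials over $C$. At a generic point, and also at a general point, each of these finitely many polynomials takes its Gauss valuation. ∎

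**Definition 1.4.** Let $P,P'$ be points over the same generic or general point. We say that $P$ is *of type $w$* if $v(e_w(P))=0$, and we put
$$\eta(P,P')=\min_j v\big(s_j(P)-s_j(P')\big)\ge0 .$$

If $P$ lies over a generic point, then $f\mapsto v(f(P))$ is an extension of the Gauss valuation to $F_C$. It equals $w$ exactly when $P$ is of type $w$. Every $w$ occurs in this way, because extensions of a valuation to an algebraic closure are conjugate.

**Lemma 1.5.** *Let $f\in F_C$. For general $a$ and points $P\ne P'$ over $a$, the following hold.*

(a) *If $P$ is of type $w$, then $v(f(P))=w(f)$.*

(b) *We have $\eta(P,P')<\infty$ and $v(f(P)-f(P'))\ge v_{\rm sp}(f)+\eta(P,P')$.*

*Proof.* By Lemma 1.3 we may work over a generic point. There (a) has just been noted. For (b), expand $y$ and $f$ in the basis $s_1,\dots,s_d$. ∎

### 1.3 Residue disks

Assume that $\mathbb K$ is complete of rank one. Let $Z$ be a curve over $\mathbb K$ that is finite étale over an open subset of the $t$-line, and fix finitely many rational functions on $Z$. We call a residue disk $\{v(t-t_0)>0\}$, $t_0\in\mathcal O_{\mathbb K}$, *good* if:

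- it lies in this open subset, and its preimage in $Z^{\rm an}$ is a disjoint union of open unit disks, each with one boundary point;
- on each of these disks, each of the given functions either vanishes identically or has neither zeros nor poles.

By the structure theory of analytic curves ([BPR13, Sections 3–5]), all but finitely many residue disks are good. The boundary points lie over the Gauss point. Each given function has constant valuation on each disk, equal to its valuation at the boundary point.

We use two further facts from this theory. First, a finite morphism sending a Type II point $\omega$ to $\xi$ maps the branches at $\omega$ onto the branches at $\xi$.

Second, let $\mathsf U$ be one of the disks, with coordinate $z$ and boundary point $\xi$. Let $f$ be a rational function that is non-zero and has no pole on $\mathsf U$, with zeros $z_1,\dots,z_l$ counted with multiplicity. Then Weierstrass preparation gives
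$$v(f)=v_\xi(f)+\sum_{i}v(z-z_i)\qquad\text{on }\mathsf U. \tag{1.1}$$
In particular $v(f)\ge v_\xi(f)$ on $\mathsf U$, and any two points $P,P'\in\mathsf U$ satisfy
$$v\big(f(P)-f(P')\big)\ge v_\xi(f)+v\big(z(P)-z(P')\big). \tag{1.2}$$

## 2. Conjugates in local fields

This chapter does not involve $G$. Its results apply equally with a finite extension of $K$ in place of $K$.

### 2.1 The function $\iota$

**Definition 2.1.** Let $M/K$ be finite and separable, with uniformizer $\Pi$. For a $K$-embedding $\sigma\colon M\to C$ put
$$\iota_M(\sigma)=v(\sigma\Pi/\Pi-1)\in[0,\infty].$$

**Lemma 2.2.** *Let $\nu=[M:K]$ and $\gamma\in M^\times$.*

(a) *We have $v(\sigma\gamma/\gamma-1)\ge\iota_M(\sigma)$. In particular, $\iota_M$ does not depend on $\Pi$.*

(b) *The residue class of $\sigma\gamma/\gamma$ is a $\nu$-th root of unity.*

(c) *We have $\sum_{\sigma\neq{\rm id}}\iota_M(\sigma)\le v(\nu)$.*

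*Proof.* Since $\mathcal O_M=\mathcal O_K[\Pi]$, a unit $u$ satisfies $v(\sigma u/u-1)\ge v(\Pi)+\iota_M(\sigma)$. Writing $\gamma=u\Pi^j$ gives (a). Part (b) follows because $\gamma^\nu$ is a unit times an element of $K$.

Let $E_M=\sum a_lX^l$ be the Eisenstein polynomial of $\Pi$. The sum in (c) equals $v(\Pi E_M'(\Pi))-1$. The non-zero terms $la_l\Pi^l$, $1\le l\le\nu$, have distinct valuations modulo $\mathbb Z$, and the last term has valuation $v(\nu)+1$. This proves (c). ∎

**Proposition 2.3.** *Let $M/K$ be separable of degree $\nu$. Let $q=p^N$ and $L=K(\varpi)$, where $\varpi^q$ is a uniformizer of $K$. Then every $L$-embedding $\sigma\neq{\rm id}$ of $ML$ satisfies*
$$\iota_{ML}(\sigma)\le\frac{\nu^2}{q}\,\iota_M(\sigma|_M).$$

*Proof.* If $K$ has characteristic $p$, then $L=K^{1/q}$ and $ML=M^{1/q}$. The uniformizer $\Pi^{1/q}$ shows that $\iota_{ML}(\sigma)=\iota_M(\sigma|_M)/q$.

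Now let $K$ have characteristic $0$. Put $t=\iota_{ML}(\sigma)$ and $i=\iota_M(\sigma|_M)$. Both are finite. Let $\theta$ be a uniformizer of $ML$, with Eisenstein polynomials $E$ over $K$ and $E_1$ over $L$. On the closed disk $\mathsf D=\{v(X-\theta)\ge v(\theta)+t\}$ we have
$$v(E)\ge 1+\sum_\rho\min\big(\iota_{ML}(\rho),t\big),$$
where $\rho$ runs over the $K$-embeddings of $ML$.

Fix a $q$-th root of unity $\zeta$. The elements $\rho\theta$ with $\rho\varpi=\zeta\varpi$ are the roots of the conjugate $E_1^\zeta$ of $E_1$. The non-leading coefficients of $E_1$ lie in $\varpi\mathcal O_K[\varpi]$, so
$$v\big(E_1^\zeta(\theta)\big)=v\big((E_1^\zeta-E_1)(\theta)\big)\ge v(\varpi)+v(\zeta-1).$$
Hence the numbers $\iota_{ML}(\rho)$ belonging to $\zeta$ have sum at least $v(\zeta-1)$. Summing over $\zeta$, we get on $\mathsf D$
$$v(E)-1\ \ge\ \sum_{\zeta^q=1}\min\big(v(\zeta-1),t\big)\ =\ \min_{0\le j\le N}\big(p^jt+(N-j)v(p)\big).$$
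The two sides of the last equality both compute the Gauss valuation of radius $t$ of $(1+X)^q-1$.

Write $\Pi=A(\theta)$ with $A\in\mathcal O_K[X]$. Then $E$ divides $E_M\circ A$ in $\mathcal O_K[X]$, so the same lower bound holds for $v(E_M)-1$ on $A(\mathsf D)$. This image is a closed disk containing $\Pi$ and $\sigma\Pi$. On the smallest such disk, the minimum of $v(E_M)-1$ is
$$u=\sum_\tau\min\big(\iota_M(\tau),i\big),$$
where $\tau$ runs over the $K$-embeddings of $M$. Therefore, for some $j$,
$$p^jt+(N-j)v(p)\le u .$$

Let $p^s$ be the exact power of $p$ dividing $\nu$. Clearly $u\le\nu i$. Lemma 2.2(c) gives $u\le i+sv(p)$ and $i\le sv(p)$.

If $N-j\le s$, then $t\le\nu i\,p^s/q$. If $N-j>s$, then $p^jt+(N-j-s)v(p)\le i\le sv(p)$. This forces $N-j\le 2s$, and so $t\le i\,p^{2s}/q$. In both cases $t\le\nu^2i/q$. ∎

### 2.2 An interpolation criterion

The next lemma is a relative of Ax's approximation theorem ([Ax70]).

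**Lemma 2.4.** *Let $M/K$ be separable of degree $\nu$ and let $z\in M^\times$. Suppose that*
$$v(\sigma z/z-1)>(\nu-1)\,\iota_M(\sigma)\qquad\text{for all }\sigma\ne{\rm id}.$$
*Then $v(z)\in v(K^\times)$.*

*Proof.* Write $z=R(\Pi)$ with $R\in K[X]$ of degree less than $\nu$. Put $Q(X)=R(\Pi X)/z$ and $u_\sigma=\sigma\Pi/\Pi$. The $u_\sigma$ are distinct units, and $Q(u_\sigma)=\sigma z/z$. By Galois conjugation, the hypothesis gives, in terms of the absolute value,
$$|Q(u_\sigma)-Q(u_\tau)|<|u_\sigma-u_\tau|^{\nu-1}\qquad(\sigma\ne\tau).$$

For a set $T$ of $j+1\ge2$ of the nodes $u_\sigma$, let $Q[T]$ be the divided difference. We claim that
$$|Q[T]|<\operatorname{diam}(T)^{\nu-1-j}.$$
For $j=1$ this is the previous inequality. For $j\geq2$, choose $u,u'\in T$ at maximal distance and apply induction to
$$Q[T]=\frac{Q[T\setminus\{u\}]-Q[T\setminus\{u'\}]}{u'-u}.$$
This proves the claim. Since $j\le\nu-1$, all these divided differences have absolute value less than $1$.

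Newton's interpolation formula, starting from the node $u_{\rm id}=1$, now gives $|Q(0)-1|<1$. Thus $v(z)=v(R(0))$. ∎

## 3. An upper bound for $\iota$

Throughout this chapter we fix an extension $w$ of the Gauss valuation to $F_C$. We first work on a generic line, and then specialize.

### 3.1 An auxiliary function

Choose a complete algebraically closed field $\mathbb K\supseteq C$ of rank one and a generic point $(\alpha',\beta')\in\mathbb K^{2n}$. Put $\ell(t)=\alpha'+t\beta'$, and consider the curves
$$Z=\{(t,y)\mid G(\ell(t),y)=0,\ \Delta(\ell(t))\ne0\},\qquad W=(Z\times_{\mathbb A^1}Z)\setminus\text{diagonal}.$$
For a function $f$ on $Z$, let $f^{(1)}$ and $f^{(2)}$ be its pullbacks along the projections ${\rm pr}_1,{\rm pr}_2\colon W\to Z$.

Choose $t_0\in\mathcal O_K$ whose residue disk is good for $Z$ with the functions $e_w,s_j$, and for $W$ with the functions $s_j^{(1)}-s_j^{(2)}$. The point $\ell(t_0)$ is generic, so there is a point $P_0=(t_0,y_0)\in Z$ of type $w$. Let $\mathsf U$ be the disk containing $P_0$, and let $\xi$ be its boundary point. Put $K_1=K(\alpha',\beta',y_0)$.

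**Lemma 3.1.** *There are $h\in K_1[t,y]$ and integers $\mu>0$, $g\ge0$ with*
$$\mu\ge2gd,\qquad \mu+2gd\le4d^2D,$$
*such that the following holds. The function $h$ vanishes at $P_0$ to order $\mu$. On the union of the components of $Z$ where it does not vanish identically, it has at most $g$ other zeros, counted with multiplicity.*

*Proof.* Write $G(\ell(t),y)=G_1G_2$ in $K_1[t,y]$, where $G_1$ is irreducible and vanishes at $P_0$. Put $d_1=\deg_yG_1$ and $A=2dD$. By linear algebra, some non-zero $h_1\in K_1[t,y]$ with $\deg_yh_1<d_1$ and $\deg_th_1\le A$ vanishes at $P_0$ to order $\mu\ge d_1(A+1)-1$.

The resultant of $G_1$ and $h_1$ is non-zero of degree at most $d_1A+(d_1-1)D$. This bounds the number of zeros of $h_1$ on $Z\cap\{G_1=0\}$. So there are at most $g=(d_1-1)(D-1)$ zeros besides $P_0$, and
$$2d_1dD\le\mu\le 2d^2D+(d-1)D.$$
Both inequalities of the lemma follow. Finally, take $h=h_1G_2$. The factor $G_2$ has no zero on $Z\cap\{G_1=0\}$ and vanishes on the rest of $Z$. ∎

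### 3.2 Comparing the two distances

**Proposition 3.2.** *Let $\omega\in W^{\rm an}$ satisfy ${\rm pr}_1(\omega)=\xi$, and let $\zeta\in\mathcal O_{\mathbb K}^\times$. Then*
$$v_\omega\big(h^{(2)}/h^{(1)}-\zeta\big)\le4d^2D\cdot\min_jv_\omega\big(s_j^{(1)}-s_j^{(2)}\big).$$

*Proof.* The branches at $\omega$ map onto those at $\xi$. Hence one of the disks $\mathsf T\subset W^{\rm an}$ over the residue disk of $t_0$ has boundary point $\omega$ and is mapped onto $\mathsf U$ by ${\rm pr}_1$. Choose a point $(P_0,P_0')\in\mathsf T$ and put $\mathsf U'={\rm pr}_2(\mathsf T)$. Let $z$ be a coordinate on $\mathsf U$ centered at $P_0$, and $z'$ a coordinate on $\mathsf U'$ centered at $P_0'$.

Put $\eta_0=v(z'(P_0))$ if $\mathsf U'=\mathsf U$, and $\eta_0=0$ otherwise. The $s_j$ have non-negative valuation on $\mathsf U$ and $\mathsf U'$. By goodness and (1.2),
$$v_\omega\big(s_j^{(1)}-s_j^{(2)}\big)=v\big(s_j(P_0)-s_j(P_0')\big)\ge\eta_0 .$$
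Scale $h$ so that $v_\xi(h)=0$. It now suffices to show that
$$v_\omega\big(h^{(2)}-\zeta h^{(1)}\big)\le(\mu+2gd)\,\eta_0. \tag{3.1}$$
If $v_\omega(h^{(2)})\ne0$, the left side is at most $0$. So assume that $v_\omega(h^{(2)})=0$.

For $\rho>0$, let $v_\rho$ be the Gauss valuation on $\mathsf T$ of radius $\rho$ centered at $(P_0,P_0')$. Put
$$r=v_\rho(z\circ{\rm pr}_1),\qquad r'=v_\rho(z'\circ{\rm pr}_2).$$
The map $\mathsf T\to\mathsf U$ is finite, so $r$ takes every positive value as $\rho$ varies. Both power series have constant term zero. Thus $v_\rho(z\circ{\rm pr}_1-c)=\min(r,v(c))$ for every constant $c$, and likewise for $r'$.

Apply (1.1) to $t-t_0$. This function vanishes at $P_0'$ and has at most $d$ zeros in $\mathsf U$, so
$$r'\le v_\rho(t-t_0)\le dr .$$
Next apply (1.1) to $h$ on $\mathsf U$ and on $\mathsf U'$. On $\mathsf U'$, the zero $P_0$ contributes at most $\mu\eta_0$, and each other zero contributes at most $r'$. Hence
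$$v_\rho(h^{(1)})\ge\mu r,\qquad v_\rho(h^{(2)})\le\mu\eta_0+gdr .$$

If $r>2\eta_0$, then $\mu(r-\eta_0)>\mu r/2\ge gdr$, so the first of these valuations is strictly larger than the second. By the maximum principle on $\mathsf T$,
$$v_\omega\big(h^{(2)}-\zeta h^{(1)}\big)\le v_\rho\big(h^{(2)}-\zeta h^{(1)}\big)=v_\rho(h^{(2)})\le\mu\eta_0+gdr .$$
Letting $r$ decrease to $2\eta_0$ gives (3.1). ∎

**Proposition 3.3.** *For general $a\in\mathcal O_K^n$ there are a root $b$ of $G(a,y)$ and a set $S\subseteq\mathcal O_K^n$ with Zariski dense reduction that have the following property. Over each $a'\in S$ lies a point $P=(a',c)$ of type $w$ such that*
$$\eta(P,\sigma P)>0\qquad\text{and}\qquad\iota_{K'(c)}(\sigma)\le4d^2D\,\eta(P,\sigma P)$$
*for every finite extension $K'/K(b)$ and every $K'$-embedding $\sigma\ne{\rm id}$ of $K'(c)$.*

*Proof.* Let $\mathcal R\subset C$ be the finite set of roots of unity of order at most $d$. Choose $t_1\in\mathcal O_K$ with $\bar t_1\ne\bar t_0$ whose residue disk is good for the functions used to choose $t_0$, for $h$, and for all $h^{(2)}-\zeta h^{(1)}$ with $\zeta\in\mathcal R$.

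Put $\alpha=\ell(t_0)$ and $\beta=\ell(t_1)$. The point $(\alpha,\beta)$ is generic, and $K_1=K(\alpha,\beta)[y_0]$. We may therefore write
$$h(t_1,y)=H(\alpha,\beta,y_0,y)\qquad\text{with }H\in K(X,X')[Y_0,Y].$$

Choose $P\in Z$ over $t_1$ in a disk with boundary point $\xi$. By goodness, $v(e_w(P))=v_\xi(e_w)=v(e_w(P_0))=0$, so $P$ is of type $w$. If $P'\ne P$ lies over $t_1$, then $(P,P')$ lies in a disk of $W^{\rm an}$ whose boundary point $\omega$ satisfies ${\rm pr}_1(\omega)=\xi$. By goodness again, the inequality of Proposition 3.2 holds at $(P,P')$.

Thus the following first-order statement is true in $\mathbb K$ for $(a,a')=(\alpha,\beta)$. We include in it the non-vanishing of $\Delta$ and of all denominators.

> There are a root $b$ of $G(a,y)$ and a point $P=(a',c)$ of type $w$ with $H(a,a',b,c)\ne0$ such that, for all points $P'=(a',c')\ne P$ and all $\zeta\in\mathcal R$,
> $$v\left(\frac{H(a,a',b,c')}{H(a,a',b,c)}-\zeta\right)\le4d^2D\,\eta(P,P').$$

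By Lemma 1.3 it is true whenever $(\bar a,\bar a')$ lies in some non-empty open subset of $\kappa^{2n}$. Let $\bar a$ lie in the first projection of this subset, which is open. Then the statement holds for general $a'$. Since $G(a,y)$ has finitely many roots, one root $b$ serves for all $a'$ in a set $S\subseteq\mathcal O_K^n$ with dense reduction.

Let $a'\in S$ and put $\gamma=H(a,a',b,c)\in K'(c)^\times$. Because $b\in K'$, we have $\sigma\gamma=H(a,a',b,\sigma c)$. Hence
$$v(\sigma\gamma/\gamma-\zeta)\le4d^2D\,\eta(P,\sigma P)\qquad\text{for all }\zeta\in\mathcal R .$$
By Lemma 2.2(b), the left side is positive for some $\zeta$, so $\eta(P,\sigma P)>0$. Taking $\zeta=1$ and applying Lemma 2.2(a) gives the bound for $\iota$. ∎

### 3.3 Eliminating ramification

**Theorem 3.4.** *Let $q\ge4d^5D$ be a power of $p$. If $p>d$, then $q=1$ is also allowed. For general $a\in\mathcal O_K^n$ there is a root $b$ of $G(a,y)$ with the following property. For every finite extension $K'/K(b)$ and every uniformizer $\pi'$ of $K'$, the field*
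$$L=K'\big(\sqrt[q]{\pi'}\big)$$
*eliminates the ramification of $w$.*

*Proof.* Take $a$, $b$ and $S$ from Proposition 3.3. Let $f\in F_L$ with $w(f)<\infty$. We must show that $w(f)\in v(L^\times)$. By the approximation theorem in $F_L$, we may replace $f$ by an element with the same value $w(f)$ that satisfies $v_{\rm sp}(f)=w(f)$.

Since $S$ has dense reduction, it contains a point $a'$ at which Lemma 1.5 holds for $f$. Let $P=(a',c)$ be the corresponding point of type $w$, and put $z=f(P)\in L(c)$. Then $v(z)=w(f)$.

Let $\sigma\neq{\rm id}$ be an $L$-embedding of $L(c)$, and put $\eta=\eta(P,\sigma P)$. We have $0<\eta<\infty$. Since $\sigma z=f(\sigma P)$, Lemma 1.5(b) gives
$$v(\sigma z/z-1)\ge\eta .$$
On the other hand, Proposition 2.3 over $K'$ and Proposition 3.3 give
$$\iota_{L(c)}(\sigma)\le\frac{d^2}{q}\cdot4d^2D\,\eta\le\frac{\eta}{d}.$$
If $p>d$ and $q=1$, we even have $\iota_{L(c)}(\sigma)=0$, by Lemma 2.2(c).

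In both cases $v(\sigma z/z-1)>(d-1)\,\iota_{L(c)}(\sigma)$. The extension $L(c)/L$ is separable of degree at most $d$, so Lemma 2.4 shows that $v(z)\in v(L^\times)$. ∎

**Corollary 3.5.**

(a) *The ramification of any given $w$ is eliminated by an extension of degree at most $4d^7D$.*

(b) *If $a$ is general and $K'$ is the splitting field of $G(a,y)$, then the field $L$ of Theorem 3.4 eliminates the ramification of every $w$. For the least admissible $q$, its degree is at most $4\cdot3^dd^6D$.*

*Proof.* The least admissible $q$ is $1$ if $p>d$. Otherwise it is less than $4pd^5D\le4d^6D$. Taking $K'=K(b)$ gives (a).

For (b), apply the theorem to each of the finitely many $w$. The Galois group of $K'/K$ is an inertia group, hence solvable. A solvable subgroup of $S_d$ has order at most $24^{(d-1)/3}<3^d$ ([Dix67]). ∎

**Remark 3.6.** Suppose that the residue field is only perfect, as for $K=\mathbb Q_p$. Apply the theorem over the completed maximal unramified extension, choosing $a$ and $\pi'$ algebraic over $K$. This gives finite extensions of $K$ that eliminate ramification, and their ramification indices obey the bounds of Corollary 3.5.

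## 4. Models and examples

We now remove the equation $G$ from the statements, and show that the growth in our bounds cannot be avoided.

### 4.1 Reduced special fibers

**Corollary 4.1.** *Let $\mathcal X\subseteq\mathbb P^m_{\mathcal O_K}$ be a flat closed subscheme whose generic fiber is geometrically reduced, equidimensional, and of degree $\delta$. There is an extension $L/K$ of degree at most $4\cdot3^\delta\delta^7$ such that the normalization of $\mathcal X\otimes\mathcal O_L$ has reduced special fiber.*

*Proof.* Let $n$ be the dimension of the fibers. Choose $n+1$ linear forms over $\mathcal O_K$ without common zero on the special fiber. They define a finite morphism $\mathcal X\to\mathbb P^n_{\mathcal O_K}$. After a small perturbation of the forms, it is generically étale on the generic fiber. One more general form then maps the generic fiber birationally onto a hypersurface of degree $\delta$. This yields an equation $G$ with $d=D=\delta$.

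Take $L$ from Corollary 3.5(b). All components of the special fiber of the normalization have multiplicity $1$. A Cartier divisor on a normal scheme has no embedded components, so this fiber is reduced. ∎

For curves we obtain a substitute for Abhyankar's Lemma.

**Corollary 4.2.** *Let $\mathcal Y$ be a regular proper model of a smooth, projective, geometrically connected $K$-curve $Y$ of genus $g$. Let $\Gamma$ be a component of the special fiber, of multiplicity $e$. There is an extension $L/K$ of degree at most $2^{10}e^7(g+e)^8$ such that the normalization of $\mathcal Y\otimes\mathcal O_L$ has a component of multiplicity $1$ above $\Gamma$.*

*Proof.* Choose two smooth points of $\Gamma$ lying on no other component. Horizontal curves meeting $\Gamma$ transversally at these points define closed points $Q,Q'$ of degree $e$ on $Y$. Put $j=\lceil2g/e\rceil+1$. Then $jQ$ is very ample, of degree at most $B=2(g+e)$.

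By Riemann–Roch there is a non-zero $f\in H^0(Y,jQ-Q')$. Divide $f^e$ by a power of a uniformizer of $K$ to obtain a function $x_0$ that is a unit along $\Gamma$. Its restriction to $\Gamma$ vanishes at the specialization of $Q'$, so it is non-constant.

Choose a separating element $y\in H^0(Y,jQ)$. The elements of $H^0(Y,ejQ)$ that are not separating, or do not generate $K(Y)$ over $K(y)$, lie in finitely many proper subspaces. Choose $x$ outside these subspaces and so close to $x_0$ that it has the same restriction to $\Gamma$.

The valuation of $\Gamma$ then extends the Gauss valuation of $K(x)$. The equation relating $x$ and $y$ has $d\le eB$ and $D\le B$. Now apply Corollary 3.5(a). ∎

### 4.2 Examples

**Example 4.3.** Let $K$ be arbitrary, with uniformizer $\pi$. Let $d>1$ be a power of $p$, let $D=d^j$, and consider
$$G=y^d-y-x^D/\pi .$$
We show that every $L$ eliminating ramification has degree at least $dD$.

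Let $w$ be an extension of the Gauss valuation to $F_C$, so that $w(y)=-1/d$. With compatible roots of $\pi$, put
$$z=y-\sum_{l=1}^j\pi^{-1/d^l}x^{d^{j-l}} .$$
Then $z^d-z$ equals $\pi^{-1/D}x$ up to a term of valuation at least $v(p)-1\ge0$. So $u=\pi^{1/(dD)}z$ is a unit with residue class $\bar x^{1/d}$. It follows that $w$ is the only extension, that its residue degree is $d$, and that $1,u,\dots,u^{d-1}$ is a basis as in Lemma 1.2.

The polynomial $G(x,y+U)$ in $U$ reduces to $U^d-U$. By Hensel's Lemma it has a root $U\equiv1$ in the completion of $F$. Thus $y\mapsto y+U$ defines an automorphism $\sigma$ of the completion of $F_C$, which preserves the completion of each $F_L$. We have $w(\sigma u-u)=1/(dD)$, and hence
$$\min\{w(\sigma f-f)\mid f\in F_C,\ w(f)\ge0\}=\frac1{dD}.$$
This minimum is attained on some member of every basis as in Lemma 1.2.

Suppose that $L$ eliminates the ramification of $w$. Then $F_L/L(x)$ has residue degree $d$, so such a basis exists in $F_L$. Therefore $1/(dD)\in v(L^\times)$, as claimed.

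Over $K$ the multiplicity is $d$, whatever the value of $D$. The degree of $L$ can therefore not be bounded in terms of the multiplicity alone. Taking $K$ of characteristic $0$ shows that the genus cannot be omitted from Corollary 4.2.

**Example 4.4.** Exponential growth is unavoidable when all components are treated at once. Let $K=\kappa(\!(\pi)\!)$, let $c_1,\dots,c_r\in\kappa$ be linearly independent over $\mathbb F_p$, and take
$$G=\prod_{l=1}^r(y^p-y-c_l/\pi).$$
Every non-trivial finite extension of $L$ is ramified. So a field $L$ eliminating the ramification of every $w$ must contain all roots of $G$. By Artin–Schreier theory, $[L:K]\ge p^{d/p}$.
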